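\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ro}{\rho_0}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}

\title[3-D compressible Euler equations in physical vacuum]
{A short proof of well-posedness for the moving-boundary 3-D compressible Euler equations in physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
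\subjclass{35L65, 35L80, 35Q35, 35R35}
\keywords{compressible Euler equations, physical vacuum, free boundary problems, Cauchy invariants}

\begin{document}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Coutand and Shkoller for the 3-D compressible Euler equations with a moving physical vacuum boundary and pressure law $p=\rho^2$. One time derivative of the Lagrangian equation, combined with the Cauchy invariants, yields a wave system for the velocity whose energy is coercive. We solve this system by a single fixed-point argument, regularizing neither the equations nor the data, and an elementary energy identity shows that the result solves the Euler equations. The higher-order energy is continuous in time, and uniqueness requires no extra derivative. The original statement omits two conditions on the data. We show that both are necessary, so our theorem covers every datum for which the original conclusion holds.
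\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{The Euler equations and the physical vacuum}
A gas with density $\rho$, velocity $u$ and pressure $\rho^2$ fills a region $\Omega(t)$ and obeys
\begin{equation}\label{euler}
\rho[u_t+u\cdot Du]+D\rho^2=0,\qquad \rho_t+\dv(\rho u)=0 .
\end{equation}
The density vanishes on $\Gamma(t)=\p\Omega(t)$, and this surface is carried by the flow. As in \cite{CS}, the gas initially occupies $\Omega=\mathbb T^2\times(0,1)$, with boundary $\Gamma=\{x_3=0\}\cup\{x_3=1\}$. We assume throughout that the initial density satisfies the \emph{physical vacuum} condition
\begin{equation}\label{degen}
\ro\in H^4(\Omega),\quad \ro>0\ \text{in }\Omega,\quad \ro=0\ \text{on }\Gamma,\quad
\ro\ge c\operatorname{dist}(\cdot,\Gamma)\ \text{near }\Gamma
\end{equation}
for some $c>0$.

\subsection{The Lagrangian variables}
Let $\eta$ be the flow map, and put
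\[
v=\eta_t,\qquad F=D\eta,\qquad A=F^{-1},\qquad J=\det F,\qquad \Pi(F)=J^{-1}A^T .
\]
The density along trajectories is $\ro/J$, and \eqref{euler} becomes
\begin{equation}\label{ce}
\ro v_t+\dv\bigl(\ro^2\,\Pi(F)\bigr)=0\ \text{ in }\Omega\times(0,T],\qquad (\eta,v)|_{t=0}=(x,u_0).
\end{equation}
The Piola identity gives $F^T\dv(\ro^2\Pi)=2\ro D(\ro/J)$, so the equation can also be written
\begin{equation}\label{grad}
F^Tv_t=-2D(\ro/J).
\end{equation}
A \emph{solution} is a map $\eta\in W^{2,\infty}(0,T;H^3(\Omega))$ that satisfies \eqref{ce}, with $\eta-x$ horizontally periodic and $J>0$ on $\overline\Omega\times[0,T]$.

\subsection{The higher-order energy function}
Write $\|\cdot\|_s$ for the $H^s(\Omega)$-norm, $\bp^k$ for the derivatives of order $k$ in $(x_1,x_2)$, and $\curl_\eta v=(\curl u)\circ\eta$. The energy of \cite{CS} is
\begin{align*}
E(t)={}&\sum_{a=0}^4\Bigl[\|\p_t^{2a}\eta\|_{4-a}^2+\|\ro\p_t^{2a}D\eta\|_{4-a}^2+\|\sqrt{\ro}\,\bp^{4-a}\p_t^{2a}v\|_0^2\Bigr]\\
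&+\|\curl_\eta v\|_3^2+\|\ro\bp^4\curl_\eta v\|_0^2 .
\end{align*}
At $t=0$ the time derivatives are computed from $(\ro,u_0)$ by differentiating \eqref{ce} formally. We let $E_*(t)$ be the same expression with the single term
\[
\|\ro D\eta\|_4^2\qquad\text{replaced by}\qquad \|\ro\bp^4D\eta\|_0^2+\|\ro J^{-2}\|_4^2 .
\]
These two quantities appear in the energy of \cite{CLS}, and they are the ones estimated in \cite[Section 9]{CS}. Note that $E_*(0)\le E(0)$.

\subsection{Main Result}

\begin{theorem}[Existence and uniqueness]\label{main}
Let $\ro$ satisfy \eqref{degen}, let $E(0)<\infty$, and let
\begin{equation}\label{odd}
\p_t^{2a}v(0)\in L^2(\Omega),\qquad \ro\,\p_t^{2a}v(0)\in H^{4-a}(\Omega),\qquad a=0,1,2,3 .
\end{equation}
For $T>0$ small enough, \eqref{ce}, and with it \eqref{euler}, has a solution on $[0,T]$ with the following properties.
\begin{itemize}
\item[(i)] $E_*$ is continuous and $\sup_{[0,T]}E_*\le 2E(0)$. Moreover $\eta\in C([0,T];H^4(\Omega))$, and $\Gamma(t)$ is of class $H^{3.5}$.
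\item[(ii)] $E$ is continuous and $\sup_{[0,T]}E\le 2E(0)$, provided that
\begin{equation}\label{vort}
\ro\curl u_0\in H^4(\Omega).
\end{equation}
\item[(iii)] There is no other solution with the same data.
\end{itemize}
\end{theorem}

Theorem 1.1 of \cite{CS} asserts that $\sup E\le 2P(E(0))$ for a polynomial $P$, and that the solution is unique if the data have one more derivative. Its statement lists neither \eqref{odd} nor \eqref{vort}. The norms in \eqref{odd} are nevertheless taken to be finite in its proof, where they enter the standing constants of \cite[Section 9.2]{CS}. Neither condition can be dropped.

\begin{proposition}[The hypotheses are necessary]\label{sharp}
If \eqref{ce} has a solution with $E_*$ bounded, then \eqref{odd} holds. If it has a solution with $E$ bounded, then \eqref{odd} and \eqref{vort} both hold. Neither condition is a consequence of \eqref{degen} and $E(0)<\infty$.
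\end{proposition}

Theorem \ref{main} therefore establishes the conclusion of \cite[Theorem 1.1]{CS}, with $P(s)=s$, for all data for which it is true. That theorem concerns the exponent $\gamma=2$, and we do not treat other exponents here.

\subsection{History of prior results}
Coutand, Lindblad and Shkoller \cite{CLS} found a priori bounds for \eqref{ce} by combining energy estimates for time and horizontal derivatives with elliptic estimates in the vertical direction. Coutand and Shkoller \cite{CS} then built solutions from a degenerate parabolic approximation, whose solution requires further layers of smoothing and iteration.

Jang and Masmoudi \cite{JM} gave an independent construction. They use weighted estimates for space derivatives, and iterate on the image of $\eta$ under a degenerate elliptic operator. Ifrim and Tataru \cite{IT} developed an Eulerian theory, including rough solutions and continuous dependence. Their solutions come from a time discretization with a regularization at each step. Both works allow every $\gamma>1$. For $\gamma=2$ they require, respectively, at least eleven and more than six interior derivatives of $u_0$, so neither contains Theorem \ref{main}. Uniqueness in classes larger than the existence class is known from Luo, Xin and Zeng \cite{LXZ} and from \cite{IT}.

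\subsection{Outline of the paper and our methodology}
The linearization of \eqref{ce} is not coercive, because the curl enters its energy with a negative sign \cite{CLS,JM}. If we linearize in the time direction, however, that curl is the vorticity, which Cauchy's formula gives explicitly in terms of $F$ and $u_0$. Substituting this formula produces a coercive wave system for $v$, and in Section \ref{sec:wave} we show that nothing is lost by the substitution.

The new system needs only two linear tools, collected in Section \ref{sec:linear}: the basic energy estimate for a wave equation, and one elliptic regularity lemma. Section \ref{sec:fixed} solves it. The nonlinear analysis reduces to the product rule of Section \ref{sec:spaces} and a count of indices. Section \ref{sec:reg} reads off the remaining terms of $E$ from the same elliptic lemma. Sections \ref{sec:proof} and \ref{sec:sharp} prove Theorem \ref{main} and Proposition \ref{sharp}. We use no artificial viscosity, no smoothing of the data, no energy estimates for space derivatives of the evolution, and no div--curl theory.

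Several ideas are borrowed. Trading time derivatives for space derivatives follows \cite{CLS,CS}, and Lemma \ref{prod}(b) is a form of the higher-order Hardy inequality of \cite{CS}, which we reprove. Adding constraints to obtain a wave system, and then propagating them, was used for relativistic liquids by Oliynyk \cite{Ol}. Treating time derivatives as separate unknowns goes back to Kato \cite{Ka} and to Dafermos and Hrusa \cite{DH}. Identity \eqref{intcauchy} is due to Kukavica, Tuffaha and Vicol \cite{KTV}. In the incompressible case, \cite{AKOT} observed that it makes extra regularity of the vorticity necessary.

\section{Notation and Weighted Spaces}\label{sec:spaces}

\subsection{Notation}
We write $\xi,_k=\p_k\xi$ and $(D\xi)^i_k=\xi^i,_k$. The columns of a matrix $\sigma$ are $\sigma_k$, and $\dv\sigma=\p_k\sigma_k$, $\sigma:\tau=\tr(\sigma^T\tau)$. Greek indices take the values $1,2$. For a Banach space $N$, we abbreviate $C([0,T];N)$ to $CN$.

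\subsection{The spaces $X^k$ and $M$}
Let $d=x_3(1-x_3)$ and $m=\ro/d$. With their natural norms, define
\[
X^k=\{g:\ d\,D^jg\in L^2(\Omega)\ \text{for }0\le j\le k\},\qquad
M=\{g\in H^2(\Omega):\ d\,\bp^3g\in L^2(\Omega)\}.
\]
The classical Hardy inequality $\|g\|_0\le C(\|dg\|_0+\|dg,_3\|_0)$ and the Leibniz rule give, for $k\ge1$,
\begin{equation}\label{hardy}
X^k\subset H^{k-1},\qquad dX^k\subset H^k,\qquad X^3\subset M\subset H^2\subset L^\infty .
\end{equation}
Since $X^1\subset L^2$, cutting off near $\Gamma$ shows that $C_c^\infty(\Omega)$ is dense in $X^1$. Consequently, an equation $\dv(\ro^2\sigma)=\ro f$ with $\sigma,f\in X^0$ may be tested against any element of $X^1$, and no boundary terms arise.

On $\{x_3<\frac34\}$ we use the averages
\[
\cA_ih(x)=\int_0^1s^i\,h(x_1,x_2,sx_3)\,ds,\qquad i\ge0 .
\]
They are bounded on $L^2$ by Minkowski's inequality, and $\p_3\cA_i=\cA_{i+1}\p_3$. The region $\{x_3>\frac14\}$ is always treated symmetrically.

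\begin{lemma}[Products]\label{prod}
\textup{(a)} For integers $p,q\ge0$ with $p+q\le3$,
\[
X^{3-p}\cdot X^{3-q}\subset X^{3-p-q}.
\]
The spaces $X^3$ and $X^4$ are algebras, and $X^3$ acts boundedly by multiplication on $H^2$ and on $M$.

\textup{(b)} The functions $m$ and $1/m$ belong to $X^4$. For $1\le k\le4$, we have $g\in X^k$ if and only if $g\in L^2$ and $\ro g\in H^k$, with equivalence of norms.
\end{lemma}

\begin{proof}
(a) By the Leibniz rule, the inclusion reduces to $X^3\cdot X^0\subset X^0$ and $X^1\cdot X^2\subset X^0$. The first holds because $X^3\subset L^\infty$. For the second, $dX^1$ and $X^2$ both lie in $H^1\subset L^4$. Differentiating once shows that $X^4$ is an algebra, and $H^2$ is an algebra containing $X^3$.

Now let $g\in M$ and $h\in X^3$. Then $d\,h\,\bp^3g\in L^2$. For $i\le2$, the product $\bp^ig\cdot d\,\bp^{3-i}h$ lies in $H^{2-i}\cdot H^i\subset L^2$. Hence $gh\in M$.

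(b) If $f\in H^k$ vanishes on $\Gamma$, then $f/x_3=\cA_0(f,_3)$. Thus $f/d\in H^{k-1}$, and the Leibniz rule gives $f/d\in X^k$. In particular $m\in X^4\subset H^3$. By \eqref{degen}, $m$ has a positive lower bound, so $1/m\in H^3$ and $D(1/m)=-Dm/m^2\in X^3$.

If $g\in X^k$, then $\ro g=d(mg)\in H^k$. Conversely, if $g\in L^2$ and $\ro g\in H^k$, then $\ro g$ has zero trace. Hence $mg\in X^k$, and so $g\in X^k$.
\end{proof}

We fix a small $\delta\in(0,1)$, depending only on $\ro$. When $\|F-I\|_{X^3}\le\delta$, each of the finitely many rational functions of $F$ used below is then a convergent power series in the algebra $X^3$.

\subsection{Recovering vertical derivatives}

\begin{lemma}\label{vertical}
Let $\sigma,g\in X^0$ satisfy $\dv(d^2\sigma)=dg$. For $j\ge0$, whenever the right side is finite,
\[
\sum_{i\le j}\|\p_3^i\sigma_3\|_0\le C\Bigl(\|\bp\sigma\|_{X^0}+\sum_{i\le j}\|\p_3^ig\|_0+\sum_{i<j}\|\p_3^i\bp\sigma\|_0\Bigr).
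\]
\end{lemma}

\begin{proof}
On $\{x_3<\frac34\}$ put $\tilde\sigma=(1-x_3)^2\sigma$, $\tilde g=(1-x_3)g$ and $h=\p_\alpha\tilde\sigma_\alpha$. The equation reads $\p_3(x_3^2\tilde\sigma_3)=x_3\tilde g-x_3^2h$. We integrate from $x_3=0$. The constant of integration vanishes because $x_3\tilde\sigma_3\in L^2$. Therefore
\[
\tilde\sigma_3=\cA_1(\tilde g-x_3h),\qquad \p_3\tilde\sigma_3=\cA_2\p_3\tilde g+2\cA_2h-h .
\]
The first formula gives the case $j=0$. Differentiating the second gives the others.
\end{proof}

\section{A coercive wave system for the velocity}\label{sec:wave}

\subsection{Differentiating the stress}
For matrices $G$ and $W$, set
\[
\B(F)G=J^{-1}\bigl(\tr(GA)\,I+GA\bigr)A^T,\qquad \C(F)W=J^{-1}A^TWAA^T .
\]
The map $\B(F)$ is symmetric and positive definite, since
\[
\B(F)G:G'=J^{-1}\bigl(\tr(GA)\tr(G'A)+GA:G'A\bigr).
\]
Differentiation gives $\Pi'(F)G=-J^{-1}(\tr(GA)I+(GA)^T)A^T$. Since
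\begin{equation}\label{skew}
GA-(GA)^T=A^T(F^TG-G^TF)A,
\end{equation}
we obtain
\begin{equation}\label{split}
\Pi'(F)G=-\B(F)G+\C(F)(F^TG-G^TF).
\end{equation}

\subsection{The Cauchy invariants}
For any vector field $\xi$,
\begin{equation}\label{curlid}
F^TD\xi-D\xi^TF=D(F^T\xi)-D(F^T\xi)^T .
\end{equation}
For a solution, $F^Tv_t$ is a gradient by \eqref{grad}. Taking $\xi=v_t$ in \eqref{curlid} and integrating in time gives Cauchy's identity
\begin{equation}\label{cauchy}
F^TDv-Dv^TF=\omega:=Du_0-Du_0^T .
\end{equation}
We apply $\p_k$ to \eqref{cauchy} and integrate in time once more:
\begin{equation}\label{intcauchy}
F^TF,_k-F,_k^TF=t\,\omega,_k+\cI F,_k,\qquad \cI G:=2\int_0^t(Dv^TG-G^TDv)\,ds .
\end{equation}

\subsection{The wave system}
Differentiating \eqref{ce} in time and using \eqref{split} and \eqref{cauchy}, we see that every solution satisfies
\begin{equation}\label{wave}
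\begin{gathered}
\ro v_{tt}=\dv\bigl(\ro^2\,[\B(F)Dv-\C(F)\omega]\bigr),\\
(\eta,v,v_t)|_{t=0}=(x,u_0,-2D\ro).
\end{gathered}
\end{equation}
The converse is also true.

\begin{proposition}[Propagation of the constraint]\label{constraint}
Suppose that $\eta$ belongs to $C^2([0,T];X^4)\cap C^3([0,T];X^3)$, that $\|F-I\|_{X^3}\le\delta$, and that \eqref{wave} holds. Then $\eta$ solves \eqref{ce}.
\end{proposition}

\begin{proof}
The errors in \eqref{grad} and \eqref{cauchy} are
\[
y=v_t+2A^TD(\ro/J),\qquad Z=F^TDv-Dv^TF-\omega .
\]
Both belong to $C^1([0,T];H^2)$ and vanish at $t=0$. We have $\ro y=\ro v_t+\dv(\ro^2\Pi)$. Hence \eqref{wave}, \eqref{split} and \eqref{curlid} give
\[
\ro y_t=\dv\bigl(\ro^2\,\C(F)Z\bigr),\qquad Z_t=F^TDy-Dy^TF .
\]
Test the first equation with $y$. The matrix $W=A^TZA$ is antisymmetric, so by \eqref{skew},
\[
\frac{d}{dt}\int_\Omega\ro|y|^2=-2\int_\Omega\ro^2J^{-1}W:(Dy\,A)=-\int_\Omega\ro^2J^{-1}W:(A^TZ_tA).
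\]
Since $F$, $A$ and $F_t$ are bounded, it follows that
\[
\frac{d}{dt}\int_\Omega\Bigl(\ro|y|^2+\tfrac12\ro^2J^{-1}|W|^2\Bigr)\le C\int_\Omega\ro^2J^{-1}|W|^2 .
\]
Gronwall's inequality gives $y=0$.
\end{proof}

\section{Two linear problems}\label{sec:linear}

\subsection{The elliptic problem}
Let $\cH$ be the space of vector fields in $L^2(\ro\,dx)$ with $\int\ro\xi=0$, and let $\cV=\cH\cap X^1$. Hardy's inequality and Poincar\'e's inequality on an interior slab show that $\|D\xi\|_{X^0}$ is an equivalent norm on $\cV$. We have $\cV\subset\cH\subset\cV'$. Any $f\in X^0$ defines an element of $\cV'$ through $\langle f,\varphi\rangle=\int\ro f\cdot\varphi$.

Let $F$ take its values in a compact subset of $\{\det>0\}$. For $Q\in X^0$ and $f\in\cV'$, the Lax--Milgram theorem provides a unique $\xi=\cS_F(Q,f)\in\cV$ such that
\[
\int_\Omega\ro^2\,(\B(F)D\xi+Q):D\varphi=-\langle f,\varphi\rangle\qquad\text{for all }\varphi\in\cV .
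\]
It satisfies
\begin{equation}\label{LM}
\|D\xi\|_{X^0}\le C(\|Q\|_{X^0}+\|f\|_{\cV'}).
\end{equation}
If $f\in X^0$ and $\int\ro f=0$, the equation says that $\dv(\ro^2[\B(F)D\xi+Q])=\ro f$. Adding a constant to $f$ does not change $\xi$.

\begin{lemma}[Elliptic regularity]\label{elliptic}
Let $\|F-I\|_{X^3}\le\delta$. Let either $N=X^k$ with $k\in\{1,2,3\}$, or $N=M$ and $k=3$. Then
\[
\|D\cS_F(Q,f)\|_N\le C(\|Q\|_N+\|f\|_{k-1}).
\]
The operator $\cS_F$ depends analytically on $F\in X^3$, both in these norms and in those of \eqref{LM}.
\end{lemma}

\begin{proof}
Let first $F=I$ and $\int\ro f=0$. Put $\xi=\cS_I(Q,f)$ and $\sigma=\B(I)D\xi+Q$. Then
\begin{equation}\label{flat}
\dv(d^2\sigma)=dg,\qquad g=f/m-2d\,\sigma\,Dm/m .
\end{equation}
By induction on $k$, starting from \eqref{LM}, we may assume that $\sigma\in X^{k-1}$. Then $g\in H^{k-1}$ by Lemma \ref{prod} and \eqref{hardy}. Each inclusion below comes with the corresponding bound.

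\smallskip\noindent{\bf Step 1. Horizontal derivatives.}
Let $\Lambda$ be a horizontal Fourier truncation and let $\beta$ be a horizontal multi-index with $1\le|\beta|\le k$. Test \eqref{flat} with $\bp^{2\beta}\Lambda\xi$, and move $|\beta|-1$ derivatives onto $g$. The positivity of $\B(I)$ gives
\[
\|\bp^\beta\Lambda D\xi\|_{X^0}\le C(\|\bp^\beta Q\|_{X^0}+\|g\|_{k-1}).
\]
Removing $\Lambda$, we find that $\bp^lD\xi$ and $\bp^l\sigma$ lie in $X^0$ for $l\le k$. By Hardy's inequality, $\bp^l\xi\in L^2$ for $l\le k$.

\smallskip\noindent{\bf Step 2. Unweighted derivatives.}
Since $\sigma_3=\xi,_3+(\dv\xi)e_3+Q_3$, the entries of $D\xi$ and $\sigma$ are linear combinations, with constant coefficients, of those of $\sigma_3$, $\bp\xi$ and $Q$. We show by induction on $j$ that
\[
\p_3^j\bp^lD\xi\in L^2\qquad\text{for }j+l\le k-1 .
\]
The term $\p_3^j\bp^l\sigma_3$ is controlled by Lemma \ref{vertical} applied to $\bp^l\sigma$, using Step 1 and the induction hypothesis. The term $\p_3^j\bp^{l+1}\xi$ is controlled by Step 1 if $j=0$, and by the induction hypothesis if $j\ge1$. Thus $D\xi\in H^{k-1}$, which settles the case $N=M$.

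\smallskip\noindent{\bf Step 3. Weighted derivatives.}
Let $N=X^k$. We show by induction on $j$ that $\p_3^j\bp^{k-j}D\xi\in X^0$. The case $j=0$ is Step 1. For $j\ge1$, apply $\p_3^{j-1}\bp^{k-j}$ to \eqref{flat}, written as
\[
d\,\p_3\sigma_3=g-2d'\sigma_3-d\,\p_\alpha\sigma_\alpha .
\]
Step 2 and the induction hypothesis give $\p_3^j\bp^{k-j}\sigma_3\in X^0$. The induction hypothesis also covers $\p_3^j\bp^{k-j+1}\xi$.

\smallskip\noindent{\bf Step 4. Variable coefficients.}
For general $F$, the matrix $G=D\cS_F(Q,f)$ solves
\[
G=D\cS_I\bigl([\B(F)-\B(I)]G+Q,\,f\bigr).
\]
Multiplication by $\B(F)-\B(I)$ has norm $O(\delta)$ on both $X^0$ and $N$. The Neumann series therefore converges in both spaces, and it gives the estimate and the analyticity.
\end{proof}

\subsection{The hyperbolic problem}
In this notation, the wave equation $\ro w_{tt}=\dv(\ro^2[\B(F)Dw+Q])$ reads $w=\cS_F(Q,w_{tt})$.

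\begin{lemma}\label{hyperbolic}
Let $F\in C^1([0,T];L^\infty)$ take its values in a compact subset of $\{\det>0\}$, and let $Q\in W^{1,\infty}(0,T;X^0)$. For data in $\cV\times\cH$, the equation $w=\cS_F(Q,w_{tt})$ has a unique solution with $(w,w_t)\in L^\infty(0,T;\cV\times\cH)$. It satisfies $(w,w_t,w_{tt})\in C(\cV\times\cH\times\cV')$ and
\[
\|(w,w_t)(t)\|_{\cV\times\cH}\le Ce^{Ct\|F_t\|_{L^\infty}}\Bigl(\|(w,w_t)(0)\|_{\cV\times\cH}+\|Q(0)\|_{X^0}+\int_0^t\|Q_t\|_{X^0}\Bigr).
\]
\end{lemma}

\begin{proof}
For $Q=0$ this is the standard theorem for an abstract wave equation whose bilinear form on $\cV$ is symmetric, uniformly coercive and $C^1$ in time \cite[Chapter 3, Theorems 8.1 and 8.2]{LM}. The bound follows from the energy identity.

In general, put $z=\cS_F(Q,0)$. By \eqref{LM},
\[
\|z_t\|_\cV\le C(\|Q_t\|_{X^0}+\|F_t\|_{L^\infty}\|Q\|_{X^0}).
\]
The pair $(w-z,w_t)$ must solve the first-order form of the homogeneous equation with the source $(-z_t,0)\in L^\infty(0,T;\cV\times\cH)$. Duhamel's formula gives the result.
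\end{proof}

\section{Solving the wave system by a fixed-point method}\label{sec:fixed}

We now assume the hypotheses of Theorem \ref{main}. Subtracting a constant from $u_0$ changes $\eta$ only by a uniform translation, so we may suppose that $\int\ro u_0=0$. Write
\[
v_j=\p_t^jv(0),\qquad k_j=3-\lfloor j/2\rfloor .
\]
Apply Lemma \ref{prod}(b) to the terms of $E(0)$ when $j$ is odd, and to \eqref{odd} when $j$ is even. This gives
\begin{equation}\label{data}
Dv_j\in X^{k_j}\quad(0\le j\le7),\qquad \sqrt{\ro}\,v_8\in L^2,\qquad \omega\in H^3,\qquad \bp\omega\in M .
\end{equation}

\subsection{Counting time derivatives}
Let $G_0,G_1,\dots$ be matrix variables standing for $Dv,Dv_t,\dots$. The formal time derivative is
\[
\cD=G_0\cdot\p_F+\sum_{i\ge0}G_{i+1}\cdot\p_{G_i}.
\]
Define $q_j$ and $r_j$, for $0\le j\le7$, by
\[
\cD^j[\B(F)G_0-\C(F)\omega]=\B(F)G_j+q_j,\qquad r_j=\cD q_j .
\]
Thus $q_0=-\C(F)\omega$ and
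\begin{equation}\label{rec}
q_{j+1}=r_j+(\B'(F)G_0)\,G_j .
\end{equation}

We say that an expression has \emph{weight} $n$ if it is a sum of products of a rational function of $F$, possibly an entry of $\omega$, and entries of $G_{i_1},\dots,G_{i_s}$ with $i_1+\dots+i_s\le n$. The operator $\cD$ raises the weight by at most one, and it sends a function of $F$ and $\omega$ to an expression of weight $0$. Hence
\begin{equation}\label{weights}
r_j\ \text{has weight } j,\qquad q_j\ \text{and}\ \cD^j\Pi\ \text{have weight } j-1\ \text{for } j\ge1 .
\end{equation}
Since $\sum\lfloor i_l/2\rfloor\le\lfloor n/2\rfloor$, Lemma \ref{prod}(a) yields our only nonlinear estimate.

\begin{lemma}\label{count}
If $\|F-I\|_{X^3}\le\delta$ and $G_i\in X^{k_i}$, then an expression of weight $n\le7$ belongs to $X^{k_n}$. In these norms it is bounded and Lipschitz on bounded sets.
\end{lemma}

A superscript $0$ will denote evaluation at $F=I$, $G_i=Dv_i$. By definition,
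\[
\ro v_{j+1}=-\dv\bigl(\ro^2(\cD^j\Pi)^0\bigr),\qquad 0\le j\le7 .
\]
Testing with constants shows that $v_0,\dots,v_7\in\cV$ and $v_8\in\cH$.

\begin{lemma}\label{jets}
We have $v_j=\cS_I(q_j^0,v_{j+2})$ for $0\le j\le6$.
\end{lemma}

\begin{proof}
Let $Z=F^TG_0-G_0^TF-\omega$. By \eqref{split}, it suffices to show that $(\cD^jZ)^0=0$ for $j\le6$. For $j=0$ this is the definition of $\omega$.

For $l\le5$, differentiate the Piola identity $F^T\ro^{-1}\dv(\ro^2\Pi)=2D(\ro/J)$ formally $l$ times at $t=0$. The result is a polynomial identity in the $v_i$ and their derivatives, valid for smooth fields. It extends to our fields by density, because the formal derivatives of $F$, $\Pi$ and $1/J$ of order at most five lie in $X^1$, so that all products are integrable. The identity says that the $l$th formal derivative of $F^Tv_t$ is a gradient. By \eqref{curlid}, $(\cD^{l+1}Z)^0=0$.
\end{proof}

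\subsection{The fixed-point scheme}

\begin{proposition}\label{exist}
For some $T>0$, the system \eqref{wave} has a solution with $\|F-I\|_{X^3}\le\delta$ for which the fields $w_j=\p_t^jv$ satisfy
\begin{equation}\label{basic}
w_j\in CX^{k_j+1}\quad(j\le7),\qquad w_8\in C\cH,\qquad w_j=\cS_F(q_j,w_{j+2})\quad(j\le6).
\end{equation}
Here $q_j$ is evaluated at $G_i=Dw_i$, and $w_j(0)=v_j$ for $j\le8$.
\end{proposition}

\begin{proof}
We treat $F$ and the lower-order terms $q_j$ as independent unknowns. Let
\[
\cY=X^3\times\prod_{j=0}^7X^{k_j},\qquad Y^0=(I,q_0^0,\dots,q_7^0)\in\cY .
\]
Given $R,R'>0$, put $T=\delta/R$. Let $\cK$ be the set of paths $Y=(F,Q_0,\dots,Q_7):[0,T]\to\cY$ such that
\[
Y(0)=Y^0,\qquad \|Y_t\|_{L^\infty(0,T;\cY)}\le R,\qquad \|F_{tt}\|_{L^\infty(0,T;X^3)}\le R' .
\]
This set contains the constant path, and $\|Y(t)-Y^0\|_\cY\le\delta$ for all $Y\in\cK$.

\smallskip\noindent{\bf Step 1. Definition of the map.}
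For $Y\in\cK$ we solve
\begin{equation}\label{chain}
w_j=\cS_F(Q_j,w_{j+2})\quad(0\le j\le7),\qquad w_8=\p_tw_7,\quad w_9=\p_tw_8 .
\end{equation}
For $j=7$ this is the wave equation of Lemma \ref{hyperbolic}, which we solve with data $(v_7,v_8)$. The other equations then define $w_6,\dots,w_0$ in turn. Lemma \ref{jets} shows that $w_j(0)=v_j$.

Note that $k_{j+2}+1=k_j$ and $X^{k_j}\subset H^{k_j-1}$. Hence Lemma \ref{hyperbolic}, estimate \eqref{LM} and Lemma \ref{elliptic} give $Dw_j\in CX^{k_j}$ and
\begin{equation}\label{bound0}
\sum_{j\le7}\|Dw_j\|_{X^{k_j}}+\|w_8\|_\cH+\|w_9\|_{\cV'}\le C_0 .
\end{equation}
Because $RT=\delta$, the constant $C_0$ depends only on the data.

For $j\le6$ we differentiate \eqref{chain}:
\begin{equation}\label{diff}
\p_tw_j=\cS_F\bigl(\p_tQ_j+(\B'(F)F_t)Dw_j,\ \p_tw_{j+2}\bigr).
\end{equation}
Starting from $\p_tw_8=w_9$ and $\p_tw_7=w_8$, the same downward induction shows that $Dw_j$ is Lipschitz in time, with
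\begin{equation}\label{bound1}
\|D\p_tw_j\|_{X^{k_{j+1}}}\le C_1(R),\qquad j\le6 .
\end{equation}
Now define
\[
\Phi(Y)(t)=Y^0+\int_0^t(Dw_0,r_0,\dots,r_7)\,ds,
\]
where $r_j$ is evaluated at $F$ and $G_i=Dw_i$. By \eqref{weights}, Lemma \ref{count} and \eqref{bound0}, the integrand is bounded in $\cY$ by a constant depending only on the data. We take $R$ to be this constant, and $R'=C_1(R)$. Then $\Phi(\cK)\subset\cK$.

\smallskip\noindent{\bf Step 2. Existence of a fixed point.}
The set $\cK$ is bounded, closed and convex in the separable Hilbert space $H^1(0,T;\cY)$. It is therefore compact and metrizable in the weak topology. By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point if it is weakly sequentially continuous.

Let $Y^n\rightharpoonup Y$ in $\cK$. Since $X^3$ embeds compactly in $C(\overline\Omega)$, we have $F^n\to F$ uniformly. Every weak-$*$ limit of the $w_j^n$ thus solves the linear problem \eqref{chain} for $Y$, and by uniqueness $w_j^n\rightharpoonup w_j$. For $j\le5$, \eqref{bound0} and \eqref{bound1} bound $Dw_j^n$ in $H^1_{\rm loc}(\Omega\times(0,T))$. Along a subsequence these fields converge almost everywhere.

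A term of $r_j$ that contains neither $Dw_6^n$ nor $Dw_7^n$ is therefore bounded in $L^2(0,T;X^0)$ and converges almost everywhere. Hence it converges weakly. Any other term has weight $7$ at most, so it contains exactly one such factor, and its remaining factors involve only $F^n$, $\omega$, $Dw_0^n$ and $Dw_1^n$. These are uniformly bounded and converge almost everywhere, so this term also converges weakly. Thus $\Phi(Y^n)\rightharpoonup\Phi(Y)$.

\smallskip\noindent{\bf Step 3. The $w_j$ are time derivatives of $w_0$.}
At a fixed point, $F_t=Dw_0$ and $\p_tQ_j=r_j$. Put $\varepsilon_j=\p_tw_j-w_{j+1}$, so that $\varepsilon_7=\varepsilon_8=0$. By \eqref{bound0} and \eqref{bound1}, the function
\[
h(t)=\sum_{j\le6}\|D\varepsilon_j(t)\|_{X^{k_{j+1}}}
\]
is bounded. By \eqref{rec}, the first argument in \eqref{diff} equals $q_{j+1}$. Subtracting the equation for $w_{j+1}$, we get
\begin{equation}\label{err}
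\varepsilon_j=\cS_F(q_{j+1}-Q_{j+1},\ \varepsilon_{j+2}),\qquad j\le6 .
\end{equation}
The difference $q_{j+1}-Q_{j+1}$ vanishes at $t=0$, and the chain rule gives
\[
\p_t(q_{j+1}-Q_{j+1})=\sum_{i\le j}\p_{G_i}q_{j+1}\cdot D\varepsilon_i .
\]
If we count $D\varepsilon_i$ as a factor $G_{i+1}$, the right side has weight $j+1$. Its $X^{k_{j+1}}$-norm is therefore at most $Ch$.

Applying \eqref{LM} and Lemma \ref{elliptic} to \eqref{err} for $j=6,\dots,0$, we obtain $h(t)\le C\int_0^th$. Hence $h=0$. It follows that $w_j=\p_t^jw_0$ and $Q_j=q_j$ for all $j\le7$.

Finally, set $\eta=x+\int_0^tw_0$. Then $D\eta=F$, and the case $j=0$ of \eqref{chain} is \eqref{wave}.
\end{proof}

By Proposition \ref{constraint}, this $\eta$ solves \eqref{ce}. In particular, \eqref{grad}, \eqref{cauchy} and \eqref{intcauchy} hold.

\section{Additional elliptic-type estimates}\label{sec:reg}

It remains to gain one derivative for $\eta$, and half a derivative for $w_0,w_2,w_4,w_6$. Let $\mu=m,_\alpha/m\in X^3$, so that $\p_\alpha\ro=\mu\ro$. Then
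\begin{equation}\label{hor}
\dv(\ro^2\sigma)=\ro f\quad\Longrightarrow\quad
\dv\bigl(\ro^2[\sigma,_\alpha+2\mu\sigma]\bigr)=\ro(\p_\alpha+\mu)f .
\end{equation}
Since $Dv\in CX^3$, the operator $\cI$ of \eqref{intcauchy} has norm $O(T)$ on $CN$ for $N=X^0$, $X^3$, $H^2$ and $M$.

\subsection{The flow map}

\begin{proposition}\label{flow}
After decreasing $T$, we have $\eta\in CH^4$, $\bp F\in CM$ and $1/J\in CX^4$. If $\omega\in X^4$, then also $F\in CX^4$.
\end{proposition}

\begin{proof}
{\bf Step 1. Horizontal derivatives.}
Let $N=X^3$ if $\omega\in X^4$, and $N=M$ otherwise. In both cases $\bp\omega\in N$. Apply \eqref{hor} to \eqref{ce}, and use \eqref{split} and \eqref{intcauchy}. We find that $G=F,_\alpha\in CX^0$ solves
\[
G=D\cS_F\bigl(-\C(F)[t\,\omega,_\alpha+\cI G]-2\mu\Pi,\ (\p_\alpha+\mu)v_t\bigr).
\]
Here $\mu\Pi\in CX^3$ and $(\p_\alpha+\mu)v_t\in CX^3\subset CH^2$. For small $T$, \eqref{LM} and Lemma \ref{elliptic} make the right side a contraction in $G$, both on $CX^0$ and on $CN$. The two fixed points coincide, so $\bp F\in CN$.

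\smallskip\noindent{\bf Step 2. The Jacobian.}
By Step 1, $\eta,_\alpha$ and $n=\eta,_1\times\eta,_2$ belong to $CH^3$. The matrix $\sigma=m^2\Pi$ satisfies
\[
\dv(d^2\sigma)=-d\,mv_t,\qquad mv_t\in CH^3,\qquad \bp\sigma\in CH^2 .
\]
Lemma \ref{vertical} with $j=3$ shows that $\sigma_3=m^2J^{-2}n$ lies in $CH^3$. Since $m$, $J$ and $|n|$ are bounded below, $J\in CH^3$.

\smallskip\noindent{\bf Step 3. The vertical derivative.}
The only second derivative of $\eta$ not covered by Step 1 is $\zeta=\eta,_{33}$. The $(\alpha,3)$ entries of \eqref{intcauchy} with $k=3$, together with $J=n\cdot\eta,_3$, give
\begin{equation}\label{zeta}
\begin{aligned}
\eta,_\alpha\cdot\,\zeta-2\int_0^tv,_\alpha\cdot\,\zeta&=t\,\p_3\omega_{\alpha3}+\eta,_{\alpha3}\cdot\,\eta,_3-2\int_0^t\eta,_{\alpha3}\cdot\, v,_3,\\
n\cdot\zeta&=J,_3-n,_3\cdot\,\eta,_3 .
\end{aligned}
\end{equation}
The right sides belong to $CH^2$. The matrix with rows $\eta,_1$, $\eta,_2$, $n$ is close to $I$ in $CX^3$. For small $T$, the system \eqref{zeta} is therefore uniquely solvable in each of $CX^0$, $CH^2$ and $CX^3$. Hence $\zeta\in CH^2$, and $\eta\in CH^4$.

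Now \eqref{grad} gives $\ro/J\in CH^4$, so $1/J\in CX^4$ by Lemma \ref{prod}(b). In particular $J,_3\in CX^3$. If $\omega\in X^4$, the right sides of \eqref{zeta} then belong to $CX^3$, and so does $\zeta$.
\end{proof}

\subsection{Even time derivatives of the velocity}

\begin{proposition}\label{half}
For $0\le a\le4$ we have $\sqrt d\,\bp^{4-a}w_{2a}\in CL^2$.
\end{proposition}

\begin{proof}
The case $a=4$ is contained in \eqref{basic}. For the others we interpolate. We have $[\cV,\cV']_{1/2}=\cH$ by \cite[Chapter 1, Proposition 2.1]{LM}, and $[L^2,X^0]_{1/2}=L^2(d\,dx)$ by the spectral definition of these spaces. Consequently:
\begin{itemize}
\item[$(*)$] a family of operators that is norm-continuous in $t$ both from $\cV'$ to $X^0$ and from $\cV$ to $L^2$ is norm-continuous from $\cH$ to $L^2(d\,dx)$.
\end{itemize}

Let $K=\cS_F(0,\cdot)$. By \eqref{LM} and Lemma \ref{elliptic}, $K$ maps $\cV'$ to $X^1$, and $X^k$ to $X^{k+1}$ for $k=1,2,3$, continuously in $t$. By \eqref{weights} and Lemma \ref{count}, we have $q_6\in CX^1$, $q_4\in CX^2$ and $q_2\in CX^3$. Thus \eqref{basic} gives, in turn for $l=1,2,3$,
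\[
w_{8-2l}=K^lw_8+z_l,\qquad z_l\in CX^{l+1}\subset CH^l .
\]
The operator $D^lK^l$ maps $\cV'$ to $X^0$ and $\cV$ to $X^1\subset L^2$. Hence $(*)$ settles the cases $a=3,2,1$.

For $a=0$, apply \eqref{hor} to \eqref{wave}:
\[
Dv,_\alpha=D\cS_F(Q,0)+DK(\p_\alpha+\mu)z_3+DK(\p_\alpha+\mu)K^3w_8,
\]
where
\[
Q=\B(F),_\alpha Dv-(\C(F)\omega),_\alpha+2\mu[\B(F)Dv-\C(F)\omega].
\]
By Proposition \ref{flow}, \eqref{data} and Lemma \ref{prod}(a), $Q\in CM$. Lemma \ref{elliptic} then places the first two terms of $Dv,_\alpha$ in $CH^2$. Finally, $D^3K(\p_\alpha+\mu)K^3$ maps $\cV'$ to $X^0$ and $\cV$ to $X^1\subset L^2$, so $(*)$ applies to the third term. Thus $\sqrt d\,D^3v,_\alpha\in CL^2$.
\end{proof}

\section{Proof of Theorem \ref{main} (The Main Result)}\label{sec:proof}

\subsection{Existence and the energy bound}
We check that every quantity in $E_*$ is continuous in time in its norm.

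For $1\le a\le4$, \eqref{basic} gives $\p_t^{2a}\eta=w_{2a-1}\in CX^{5-a}$. Hence $\p_t^{2a}\eta$ and $\ro\p_t^{2a}D\eta$ lie in $CH^{4-a}$. Proposition \ref{flow} and Lemma \ref{prod} cover $\eta$, $\ro\bp^4D\eta$ and $\ro J^{-2}$. Proposition \ref{half} covers the terms with weight $\sqrt{\ro}$.

By \eqref{skew} and \eqref{cauchy}, the components of $\curl_\eta v$ are entries of $A^T\omega A$. Each factor lies in $CH^3$, and its horizontal derivatives lie in $CM$. By Lemma \ref{prod}(a), the same is true of the product. This covers the last two terms of $E_*$.

Condition \eqref{vort} is equivalent to $\omega\in X^4$. When it holds, Proposition \ref{flow} gives $\ro D\eta\in CH^4$, so $E$ is continuous as well. Since $E_*(0)\le E(0)$ and $E(0)>0$, the bounds in (i) and (ii) follow on decreasing $T$.

Because $\|F-I\|_{L^\infty}\le C\delta$, the map $\eta(t)$ is a diffeomorphism onto its image. Thus $\rho=(\ro/J)\circ\eta^{-1}$ and $u=v\circ\eta^{-1}$ solve \eqref{euler}. The trace theorem shows that $\Gamma(t)=\eta(t)(\Gamma)$ is of class $H^{3.5}$.

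\subsection{Uniqueness}
Let $\eta$ and $\tilde\eta$ be solutions with the same data. Both satisfy \eqref{wave}. The difference $w=v-\tilde v$ has $\int\ro w=0$ and $w(0)=w_t(0)=0$, and it solves $w=\cS_F(Q,w_{tt})$ with
\[
Q=[\B(F)-\B(\tilde F)]D\tilde v-[\C(F)-\C(\tilde F)]\omega .
\]
The fields $\omega$, $Dv$, $D\tilde v$ and $D\tilde v_t$ are bounded. Therefore $Q(0)=0$ and
\[
|Q_t|\le C(|Dw|+|F-\tilde F|),\qquad F-\tilde F=\int_0^tDw .
\]
Lemma \ref{hyperbolic} gives $\|w(t)\|_\cV\le C\int_0^t\|w\|_\cV$, so $w=0$. \qed

\section{The necessity of the hypotheses}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{sharp}]
{\bf Step 1. Necessity.}
Suppose that $E$ or $E_*$ is bounded, and let $0\le a\le3$. By Lemma \ref{prod}(b), both $\p_t^{2a}\eta$ and $\p_t^{2a+2}\eta$ are bounded in $X^{4-a}$. Hence $\p_t^{2a+1}\eta$ is continuous with values in $X^{4-a}$, which gives \eqref{odd}.

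If $E$ is bounded, then $F$, $F,_k$ and $Dv$ are all bounded in the algebra $X^3$. Identity \eqref{intcauchy} shows that $t\,\omega,_k\in X^3$, which gives \eqref{vort}.

\smallskip\noindent{\bf Step 2. Data violating \eqref{vort}.}
Take $\ro=d$ and $u_0=(f(x_3),0,0)$, where $f\in H^4\setminus H^5$ has compact support in $(0,1)$. The shear does not affect the fields $v_j$ with $j\ge1$, which are polynomials. Thus $E(0)<\infty$ and \eqref{odd} holds, but \eqref{vort} fails.

\smallskip\noindent{\bf Step 3. Data violating \eqref{odd}.}
Write $s=x_3$. Take a smooth $\ro(s)$ that satisfies \eqref{degen} and equals $s$ near $0$. Take $u_0=(0,0,f(s))$, where $f$ is smooth on $(0,1]$ and equals $s^2\log s$ near $0$. The curl and all horizontal derivatives of the $v_j$ vanish.

Near $s=0$, the function $\theta=\eta^3$ formally solves $\theta_{tt}=-s^{-1}(s^2\theta_s^{-2})_s$. By induction on the power of $t$, its Taylor series has the form
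\[
\theta=s-t^2+\sum_{r\ge1,\ l\ge0}t^{\,r+2l}s^{1+r-l}p_{r,l}(\log s),
\]
where the $p_{r,l}$ are polynomials and $r$ is the degree of the term in $f$. The terms with $r=1$ are multiples of $t^{1+2l}L^lf$, where $Lg=s^{-1}(s^2g')'$. Modulo polynomials and constant factors, $L$ acts by
\[
s^2\log s\mapsto s\log s\mapsto\log s\mapsto s^{-1}\mapsto0 .
\]
Hence $p_{1,4}=0$, and the coefficient of $t^9$ is bounded near $s=0$.

For $1\le a\le4$, the coefficient of $t^{2a}$ involves only $r\ge2$. Up to a constant, it is a sum of terms $s^i\log^ks$ with $i\ge4-a$. Such terms, and their images under $s\p_s$, belong to $H^{4-a}$. Thus $E(0)<\infty$. However, $\ro f=s^3\log s$ near $0$, and this function is not in $H^4$.
\end{proof}

\end{document}
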